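\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}

\title{The sharp sumset exponent for arbitrary alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $n$ and all $m_1,\dots,m_n$ we determine the largest $\alpha$ such that
$|A_1+\dots+A_n|\ge(|A_1|\cdots|A_n|)^\alpha$ for all
$A_j\subseteq\{0,\dots,m_j\}^d$ in every dimension. Equality is always attained by
sub-boxes, though in general not by the full boxes. This contains the theorem of Hosle
and Ivanisvili for two sets, one of them binary, and the theorem of Gon\c calves and
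Radchenko for equal alphabets. More generally, for every $p\ge1$ we find the best constant in
the corresponding $\ell^p$ inequality for max-convolutions.
\end{abstract}

\maketitle

\section{Introduction}

For positive integers $m=(m_1,\dots,m_n)$, let $\alpha(m)$ be the largest exponent such that
\[
 |A_1+\dots+A_n|\ge(|A_1|\cdots|A_n|)^{\alpha(m)}
 \qquad\text{for all $d\ge1$ and all }A_j\subseteq\{0,\dots,m_j\}^d .
\]

\subsection*{Previous results}
The binary case is classical; see \cite{GR} for its history. Bourgain, Dilworth, Ford,
Konyagin and Kutzarova \cite{BDFKK} studied $\alpha(r,r)$, and Becker, Ivanisvili, Krachun and
Madrid \cite{BIKM} found $\alpha(2,2)$. The best results known to us are the following.

Hosle and Ivanisvili \cite{HI}, building on \cite{H}, proved that
$\alpha(1,s)=\log4/\log6$ for all $s\ge2$. They also showed that
\[
 C_r=\min_{s\ge r}\frac{\log(r+s+1)}{\log(r+1)+\log(s+1)}
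\]
is the optimal uniform exponent in a model inequality for geometric sequences. They obtained
the corresponding sumset inequality only for $r=1$.

Gon\c calves and Radchenko \cite{GR} proved, with $M=\sum m_j$, that
\begin{equation}\label{GR}
 |A_1+\dots+A_n|\ge\prod_j|A_j|^{\frac{m_j\log(M+1)}{M\log(m_j+1)}} .
\end{equation}
This determines $\alpha(m)$ when all the $m_j$ are equal. For unequal alphabets the exponents
in \eqref{GR} differ from one another. For example, if $n=2$, $m_1$ is fixed and
$m_2\to\infty$, then \eqref{GR} degenerates to $|A_1+A_2|\ge|A_2|$.

\subsection*{New results}
We determine $\alpha(m)$ in all cases. The minima below are over integer vectors
$r$ with $0\le r_j\le m_j$.

\begin{theorem}\label{thm:sets}
For all $n$ and $m$,
\[
 \alpha(m)=\min_{r\ne0}\ \frac{\log(1+r_1+\dots+r_n)}{\log(1+r_1)+\dots+\log(1+r_n)} .
\]
\end{theorem}

In particular, the sumset theorem of \cite{HI} holds for every $r$.

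\begin{corollary}\label{cor}
If $A\subseteq\{0,\dots,r\}^d$ and $B\subset\Z^d$ is any finite set, then
$|A+B|\ge(|A||B|)^{C_r}$. The exponent is best possible for every $r\ge1$.
\end{corollary}

For example, $C_2=\log7/\log15=0.7185\ldots$ and $C_3=\log10/\log28=0.6910\ldots$.

Both statements follow from a sharp functional inequality. Write
$(f\star g)(z)=\max_{u+v=z}f(u)g(v)$.

\begin{theorem}\label{thm:main}
Let $p\ge1$ and
\[
 c_p(m)=\min_{r}\ \frac{1+r_1+\dots+r_n}{\prod_j(1+r_j)^{1/p}} .
\]
If $f_j:\Z^d\to[0,\infty)$ is supported in $\{0,\dots,m_j\}^d$, then
\[
 \|f_1\star\dots\star f_n\|_1\ge c_p(m)^d\,\prod_j\|f_j\|_p .
\]
Equality holds for the indicators of the boxes $\{0,\dots,r_j\}^d$ when $r$ attains the minimum.
\end{theorem}

Our proof does not use \eqref{GR}, so it also gives a new proof for equal alphabets. For
unequal alphabets, \eqref{GR} is a complementary inequality, and we do not claim to recover it.

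\begin{proof}[Proof of Theorem \ref{thm:sets} and Corollary \ref{cor}]
Let $\alpha\le1$ be the minimum in Theorem \ref{thm:sets}. Boxes show that $\alpha(m)\le\alpha$.
For $p=1/\alpha$ we have $c_p(m)=1$, so Theorem \ref{thm:main} applied to indicators gives
$\alpha(m)\ge\alpha$.

For the corollary, translate $B$ into a large box. We must minimize
$\log(1+u+v)/\log((1+u)(1+v))$ over $0\le u\le r$, $v\ge0$, $(u,v)\neq(0,0)$. For fixed
$u+v\ge2r$, the best choice is $u=r$. If $u+v=2z<2r$, the quotient is at least
$\log(1+2z)/(2\log(1+z))$. This decreases in $z$, so it is at least the value at $u=v=r$.
Hence the minimum is $C_r$.
\end{proof}

\subsection*{Method}
The reduction to nonincreasing sequences comes from \cite{BDFKK,BIKM}, and we use the lattice
path functional of \cite{GR}. We then study a global minimizer. The main new idea is to compare
it with its own truncations, which is where the integrality of the $r_j$ enters. A
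minimizer is log-concave, so if it is not flat it ends in a geometric block of ratio $t<1$.
We exclude this in Section \ref{sec:one} when that block is the only one, and in
Sections \ref{sec:many} and \ref{sec:scalar} otherwise.

\section{Reduction to a log-concave minimizer}

By continuity we may assume $p>1$. It suffices to treat $d=1$. Indeed, let $F_j(i)$ be the
$\ell^p$ norm of the slice of $f_j$ on which the last coordinate equals $i$. The result in
dimension $d-1$ gives
$\|f_1\star\dots\star f_n\|_1\ge c_p(m)^{d-1}\|F_1\star\dots\star F_n\|_1$, and
$\|F_j\|_p=\|f_j\|_p$.

Let $d=1$. A \emph{path} goes from $0$ to $m$ in $\Z^n$, each step increasing one coordinate by
$1$. Its \emph{weight} is the sum of $\prod_jf_j(i_j)$ over its points $(i_1,\dots,i_n)$. Let
$N(f)$ be the largest weight, and call a path \emph{optimal} if it has this weight.

Let $f_j^*$ be the nonincreasing rearrangement of $f_j$. Sets of $i_j+1$ integers have a sumset
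of size at least $1+\sum i_j$. Hence the $(1+\sum i_j)$-th largest value of
$f_1\star\dots\star f_n$ is at least $\prod_jf_j^*(i_j)$. Summing along a path gives
$\|f_1\star\dots\star f_n\|_1\ge N(f^*)$.

Consider
\[
 \cR(f)=N(f)\Big/\prod_j\|f_j\|_p
\]
on tuples of nonzero nonincreasing sequences $f_j:\{0,\dots,m_j\}\to[0,\infty)$. It has a
minimizer by compactness, after normalizing $f_j(0)=1$. Theorem \ref{thm:main} therefore follows
from the next statement.

\begin{proposition}\label{prop:flat}
In every minimizer of $\cR$, each $f_j$ is constant on its support.
\end{proposition}

Fix a minimizer. Deleting trailing zeros does not change $\cR$, so after decreasing the $m_j$
(possibly to $0$) we assume that all entries are positive. The \emph{ratios} of $f_j$ are the
numbers $f_j(i)/f_j(i-1)\in(0,1]$. Each step of a path carries one ratio.

The next proof uses the classical interchange argument from scheduling theory. Optimal paths
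for general sequences are described in \cite{GR}.

\begin{lemma}\label{lem:lc}
Each $f_j$ is log-concave, that is, its ratios are nonincreasing. For any log-concave
tuple, the optimal paths are those that take the ratios in nonincreasing order.
\end{lemma}

\begin{proof}
For a word $u=(u_1,\dots,u_l)$ of ratios put
\[
 \Sigma(u)=\sum_{i=1}^lu_1\cdots u_i,\qquad I(u)=\frac{1-u_1\cdots u_l}{\Sigma(u)} .
\]
A path with word $u$ has weight $(1+\Sigma(u))\prod_jf_j(0)$, and
\[
 \Sigma(uv)-\Sigma(vu)=\Sigma(u)\Sigma(v)\bigl(I(v)-I(u)\bigr).
\]
So if $u,v$ are consecutive segments of an optimal path that use disjoint sets of coordinates,
then $I(u)\le I(v)$. For a single ratio, $I(t)=1/t-1$. This proves the second assertion.

Suppose that the ratios $t_1,t_2,\dots$ of some $f_j$ satisfy $t_i<t_{i+1}$. Let $i'$ be the last
index with $f_j(i')=f_j(i+1)$. For $i\le a<i'$ we have $I(t_i,\dots,t_a)>I(t_{a+1})$. For $a=i$
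this is the assumption, and for $a>i$ the left side is positive while the right side is $0$.
By induction on $a$, every optimal path takes the steps $i,\dots,i'$ of coordinate $j$
consecutively. Thus in its weight the coefficient of $f_j(i)$ is at most that of $f_j(i')$.

Now add a small $\eps>0$ to $f_j(i)$ and subtract it from $f_j(i')$. The sequence stays
nonincreasing, $N$ does not increase, and $\|f_j\|_p$ strictly increases. This contradicts
minimality.
\end{proof}

\section{The last block}

Assume from now on that Proposition \ref{prop:flat} fails. Let $t<1$ be the smallest ratio that
occurs, and suppose it occurs in the last $r_j\ge0$ steps of $f_j$. Put
\begin{gather*}
 R=\sum r_j,\quad s=\max r_j,\quad \nu=\#\{j:r_j=s\},\quad a_j=m_j-r_j,\quad k=\sum a_j,\\
 x=1/t=e^\tau,\qquad y=x^p=e^\sigma,\qquad \delta=1-t,\qquad \kappa=1-1/y,\qquad
 E=\frac{y-1}{x-1}.
\end{gather*}

\subsection{Some calculus}
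For $z>0$ let
\[
 \beta(z)=\frac z{e^z-1},\qquad K=-\beta',\qquad
 \zeta(z)=4\sinh^2\frac z2,\qquad \omega(z)=z\coth\frac z2-2 .
\]
Then $\beta''=\omega/\zeta$ and
$\omega'/\zeta'=(\sinh z-z)/(\sinh2z-2\sinh z)$. The last quotient is positive and strictly
decreasing, since the ratios $1/(2^{2i+1}-2)$ of the Taylor coefficients decrease. So
\emph{$\omega$ is a strictly increasing, strictly concave function of $\zeta$ that vanishes at
$\zeta=0$.} Hence $\beta''$ is positive and decreasing, and \emph{$K$ is positive, decreasing
and convex, with $K(0)=1/2$.} Also $\beta$ is log-concave, because
$1/\beta(z)=\int_0^1e^{uz}du$.

For real $r\ge0$ define
\begin{equation}\label{MQ}
 M_y(r)=\frac1{y-1}-\frac{r+1}{y^{r+1}-1}=\frac1\sigma\int_\sigma^{(r+1)\sigma}K,
 \qquad Q_y(r)=\frac{y^r-1}{y^{r+1}-1}.
\end{equation}
Define $M_x,Q_x$ in the same way, using $x$ and $\tau$. For an integer $r$, these are the mean
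and the probability of being nonzero for the distribution on $\{0,\dots,r\}$ proportional to
$y^{-i}$, respectively $x^{-i}$.

We shall twice use the following implication, valid for $\nu\le A<B$ and $p<B$:
\begin{equation}\label{chords}
 \frac{1-t^{A-\nu}}{1-t^A}\ge\Bigl(\frac{1-t^{B-p}}{1-t^B}\Bigr)^{\nu/p}
 \quad\Longrightarrow\quad A-\nu>B-p .
\end{equation}
Indeed, the hypothesis says that the strictly concave function $c\mapsto\log(1-t^c)$ has mean
slope on $[A-\nu,A]$ at most its mean slope on $[B-p,B]$.

\subsection{Optimality conditions}
Let $\mu_j$ be the probability measure proportional to $f_j^p$. Let $\eta$ be the probability
measure on $\{0,\dots,k+R\}$ proportional to the successive terms in the weight of an optimal
path. By Lemma \ref{lem:lc}, $\eta$ does not depend on the optimal path, and every optimal path
is at $(a_1,\dots,a_n)$ at time $k$. The masses $\eta(i)$ are nonincreasing, and
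$\eta(k+i)=\eta(k)t^i$. Put
\[
 W=\eta[k,\infty),\quad T=\eta(k,\infty),\quad W_j=\mu_j[a_j,\infty),\quad V_j=\mu_j(a_j,\infty).
\]
Thus $T=WQ_x(R)$ and $V_j=W_jQ_y(r_j)$.

We may vary $t$ in either direction, in all the last blocks at once. Differentiating
$\log\cR$ with respect to $\log t$ gives
\begin{equation}\label{EL}
 \sum_jW_jM_y(r_j)=WM_x(R).
\end{equation}
We may also multiply the entries of $f_j$ after $a_j$ by $1+\eps$. To first order, $\log N$
increases by at most $\eps T$, and $\log\|f_j\|_p$ increases by $\eps V_j$. Hence
\begin{equation}\label{VT}
 V_j\le T.
\end{equation}
Next delete the last $e_j\le r_j$ entries of each $f_j$. By Lemma \ref{lem:lc} and minimality,
\begin{equation}\label{trunc}
 1-\eta\Bigl(\text{last }\sum_je_j\text{ points}\Bigr)
 \ge\prod_j\bigl(1-\mu_j(\text{last $e_j$ points})\bigr)^{1/p}.
\end{equation}

Let $H(v)=-v^{-1}\log(1-v)$, an increasing function. Taking $e_j=r_j$ in \eqref{trunc} gives
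$pTH(T)\le\sum V_jH(V_j)$. By \eqref{VT},
\begin{equation}\label{total}
 \sum_jV_j\ge pT .
\end{equation}
In particular, at least two of the $r_j$ are positive. Since $M_y\ge Q_y$ at integers,
\eqref{EL} and \eqref{total} give $p\le M_x(R)/Q_x(R)$. This quotient is the mean of the
distribution on $\{1,\dots,R\}$ proportional to $t^i$, and $R\ge2$. Therefore
\begin{equation}\label{range}
 p<R,\qquad p\delta<1 .
\end{equation}

\section{The case $k=0$}\label{sec:one}

Here $W=W_j=1$. We use a sign-change argument in the spirit of \cite[Section 4]{HI}.
For $c\ge1$ put
\[
 F(c)=\frac1p\sum_j\bigl|[p,p(r_j+1)]\cap[1,c]\bigr|-\min(c-1,R),
\]
where $|\cdot|$ denotes length. This function vanishes at $1$ and for large $c$. So for smooth
$\varphi$,
\[
 \frac1p\sum_j\int_p^{p(r_j+1)}\varphi-\int_1^{R+1}\varphi=-\int F\varphi' .
\]
Take $\varphi(c)=K(\tau c)$ and use \eqref{EL}. Then take $\varphi(c)=1/(e^{\tau c}-1)$ and use
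\eqref{trunc} with $e_j=r_j$. With $\omega$ and $\zeta$ evaluated at $\tau c$, we obtain
\begin{equation}\label{two}
 \int F\,\frac\omega\zeta=0,\qquad \int\frac F\zeta\ge0 .
\end{equation}
The function $F$ is negative on $(1,p]$, concave on $[p,R+1]$, and nonpositive afterwards. So
$\{F>0\}$ is an interval $(c_0,c_1)$, which is nonempty by \eqref{two}.

Suppose that $R+1\ge p(s+1)$. Then $F=0$ on $[R+1,\infty)$, and by concavity $F\ge0$ on
$[c_0,\infty)$. Hence $\int F\,(\omega-\omega(\tau c_0))/\zeta>0$, contradicting \eqref{two}.

Thus $R+1<p(s+1)$. Apply \eqref{trunc}, deleting one entry from each $f_j$ with $r_j=s$. This
gives the hypothesis of \eqref{chords} with $A=R+1$ and $B=p(s+1)$. Hence $R+1-\nu>ps$, which
gives $F(ps)>0$. In particular $s\ge2$ and $ps<c_1\le R+1$.

Choose $A_1,A_0$ so that $\omega-A_1\zeta-A_0$ vanishes at $c_0$ and $c_1$. By the concavity of
$\omega$ in $\zeta$, this function is positive on $(c_0,c_1)$ and negative outside $[c_0,c_1]$.
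Moreover $A_1,A_0>0$. Integrating it against $F/\zeta$ and using \eqref{two} gives $\int F<0$.

Put $G(v)=F(pv)/(p-1)$ and $v_i=c_i/p$. Then:
\begin{itemize}
\item $G$ is linear on $[1/p,1]$, going from $0$ to $-1$;
\item $G$ is linear on $[1,2]$, and $\theta:=G(2)\ge(3-2p)/(p-1)$, because at least two of the
$r_j$ are positive;
\item $G'\ge-1$ on $[1,s+1]$, and $G=0$ on $[s+1,\infty)$.
\end{itemize}
Since $v_1>s$, we have $-\frac12\le\int_{v_1}^\infty G\le0$. We deduce that
\begin{equation}\label{Gtwo}
 \int_{1/p}^{v_1}G<\frac12,\qquad \int_{1/p}^{v_1}\frac{G(v)}{v^2}\,dv\ge0 .
\end{equation}
For the second inequality, \eqref{two} gives $\int_{1/p}^{v_1}G(v)/\zeta(\sigma v)\,dv\ge0$. On
this interval $G$ changes sign once, from negative to positive, and $\zeta(\sigma v)/v^2$ is
positive and increasing.

If $\theta>0$, the first integral in \eqref{Gtwo} is at least
$-\frac12+\frac{\theta-1}2+\frac{\theta^2}2$, so $\theta^2+\theta<3$. Thus in all cases
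$\theta<4/3$, and consequently $p>13/10$.

Let $v_*=\max(2,v_0)$. The function $G(v)(v^{-2}-v_*^{-2})$ is nonpositive on $[2,v_1]$, and it
is at most $G(v)(v^{-2}-\frac14)$ on $[1/p,2]$. Hence
\begin{align*}
 \int_{1/p}^{v_1}\frac{G(v)}{v^2}\,dv
 &\le\frac18+\int_{1/p}^2G(v)\Bigl(\frac1{v^2}-\frac14\Bigr)dv\\
 &\le\frac18-\frac38\Bigl(1-\frac1p\Bigr)-\Bigl(\frac78-\log2\Bigr)
   +\theta\Bigl(\log2-\frac58\Bigr)\\
 &<0.125-0.086-0.181+0.091<0 .
\end{align*}
This contradicts \eqref{Gtwo}.

\section{The case $k\ge1$}\label{sec:many}

\subsection{What the earlier steps contribute}
Fix a set $J$ of indices. For $j\in J$, multiply the entries of $f_j$ from $a_j$ onwards by
$1-\eps$. On an optimal path, let $k_j\le k$ be the first time at which coordinate $j$ equals
$a_j$. To first order, the logarithm of the weight of this path falls by
$\eps\sum_{j\in J}\eta[k_j,\infty)$. The logarithm of $\prod\|f_j\|_p$ falls by
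$\eps\sum_{j\in J}W_j$. By minimality, $\sum_JW_j\ge\sum_J\eta[k_j,\infty)$ for some optimal path.
The nonzero $k_j$ are distinct, and $\eta[k_j,\infty)\ge W+(k-k_j)\eta(k)$. Therefore
\begin{equation}\label{gain0}
 \sum_{j\in J}W_j\ge|J|W+\eta(k)\sum_{i=0}^{|J|-1}\min(i,k).
\end{equation}

Deleting the first $a_j$ entries of every $f_j$ gives $W\ge\prod_jW_j^{1/p}$. Here $W<1$, each
$W_j\ge W$ by \eqref{gain0}, and $W_j=1$ when $a_j=0$. So at least $p$ of the $a_j$ are
positive, and $k\ge L:=\lfloor p\rfloor$. Thus \eqref{gain0} implies
\begin{equation}\label{gain1}
 \sum_{j\in J}W_j\ge|J|W+\eta(k)\Bigl(L|J|-\binom{L+1}2\Bigr).
\end{equation}

\subsection{Choice of a comparison length}
If $R\ge ps$, put $r_j'=r_j$. If $R<ps$, put $r_j'=\min(r_j,s-1)$. In both cases let
\[
 \rho=\sum_jr'_j,\qquad w=\rho/p,\qquad U=\eta(k+\rho,\infty).
\]
We claim that
\begin{equation}\label{w}
 w>1\qquad\text{and}\qquad r'_j\le w\ \text{ for all }j.
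\end{equation}
If $R\ge ps$, this follows from \eqref{range}. Suppose $R<ps$, so that $\nu<p$, $s\ge2$ and
$\rho=R-\nu$. For $r_j=s$, let $v_j$ be the mass of the last point of $\mu_j$. By \eqref{VT} and
\eqref{trunc},
\begin{equation}\label{last}
 v_j\le T\,\frac{y-1}{y^s-1},\qquad U=T\,\frac{x^\nu-1}{x^R-1},\qquad
 1-U\ge\prod_{r_j=s}(1-v_j)^{1/p}.
\end{equation}
Consequently the convex function
\[
 u\mapsto1-u\,\frac{x^\nu-1}{x^R-1}-\Bigl(1-u\,\frac{y-1}{y^s-1}\Bigr)^{\nu/p}
\]
is nonnegative at $u=T$. It vanishes at $0$, so it is nonnegative at $u=1$. This is the
hypothesis of \eqref{chords} with $A=R$ and $B=ps$. Hence $\rho>p(s-1)$, which proves \eqref{w}.

Put $\Gamma=\max\{p-1,\binom p2\}$. Then $Lp-\binom{L+1}2\ge\Gamma$. Summing \eqref{gain1} over
the sets $J=\{j:r'_j\ge a\}$, for $a=1,\dots,\lfloor w\rfloor$, gives
\begin{equation}\label{gain}
 \sum_jr'_jW_j\ge w\bigl(pW+\Gamma\eta(k)\bigr).
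\end{equation}

\subsection{Combining the conditions}
Define
\begin{equation}\label{b}
 \Lambda=\frac{w-1}{M_y(w-1)},\qquad b=\frac{\Lambda-2}{\Lambda-\kappa},\qquad \psi=M_y-bQ_y .
\end{equation}
By \eqref{MQ}, $1/\Lambda$ is the average of $K$ on $[\sigma,w\sigma]$. So $\Lambda>2$ and
$0<b<1$. Subtracting $b$ times \eqref{total} from \eqref{EL} gives
\begin{equation}\label{comb}
 \sum_jW_j\psi(r_j)\le\sum_{i=1}^R(i-bp)\,\eta(k+i).
\end{equation}

From $M_y(r)=Q_y(r)(1+M_y(r-1))$ we obtain, for $r\ge1$,
\[
 \frac{\psi(r)}r=\frac{1-b+M_y(r-1)}{ry+1-(y-1)M_y(r-1)} .
\]
The numerator is concave, and the denominator is positive and convex. By the choice of $b$, the
quotient has the same value $(1-b)/(y+1)>0$ at $r=1$ and at $r=w$. Hence
\begin{equation}\label{chord}
 \psi(w)>0,\qquad \psi(r)\ge\frac rw\,\psi(w)\quad\text{for }r\in\{0\}\cup[1,w].
\end{equation}

\begin{lemma}\label{lem:cut}
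$\displaystyle\sum_jW_j\psi(r'_j)\le\sum_{i=1}^{\rho}(i-bp)\,\eta(k+i)+pU\psi(w)$.
\end{lemma}

\begin{proof}
If $R\ge ps$, this is \eqref{comb}. Suppose $R<ps$, and put
\[
 \pi=\frac{y-1}{y^{s+1}-1},\qquad g=s-b-\psi(s-1),\qquad s_*=s-\frac1p\ge w.
\]
For $r_j=s$ we have $v_j=W_j\pi\le\pi$. Also $\psi(s)=(1-\pi)\psi(s-1)+\pi(s-b)$, so
$W_j(\psi(s)-\psi(s-1))=gv_j$. Since $\eta$ is nonincreasing and $R<ps$, the terms with $i>\rho$
in \eqref{comb} sum to at most $U(\frac{ps+\rho+1}2-bp)$. It therefore suffices to prove
\begin{equation}\label{cutgoal}
 g\sum_{r_j=s}v_j\ge U\Bigl(\frac{ps+\rho+1}2-bp-p\psi(w)\Bigr).
\end{equation}

By \eqref{last} and $R<ps$, we have $U\ge v_j/E$. The function $H(v)\sqrt{1-v}$ is decreasing,
since it equals $z/\sinh z$ when $1-v=e^{-2z}$. Thus
\[
 \frac{H(v_j)}{H(U)}\le\frac{H(v_j)}{H(v_j/E)}
 \le\Bigl(\frac{1-\pi/E}{1-\pi}\Bigr)^{1/2}
 =\Bigl(\frac{1-y^{-s_*-1}}{1-y^{-s}}\Bigr)^{1/2}=:\frac1\lambda .
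\]
The last inequality in \eqref{last} says that $pUH(U)\le\sum v_jH(v_j)$. Hence
$\sum v_j\ge\lambda pU$.

Since $\psi'\le M_y'<\frac12$, the function $r+1-b-\psi(r)$ is increasing. In particular
$g\ge2-b-\psi(1)\ge1$. Direct differentiation gives
\[
 \psi'(r)=\frac\sigma{y^{r+1}-1}
 \Bigl(r+1-b-\psi(r)-\Bigl(\frac1\sigma-\frac1{y-1}\Bigr)\Bigr).
\]
As $\frac1\sigma-\frac1{y-1}<\frac12$, the outer bracket is at least $g-\frac12\ge g/2$ for
$r\ge s-1$. Integrating over $[s-1,s_*]$ gives
\[
 \psi(s_*)-\psi(s-1)\ge g\log(1/\lambda)\ge g(1-\lambda).
\]
Therefore
\[
 \lambda g\ge s-b-\psi(s_*)\ge s-b-\psi(w)-\frac{s_*-w}2
 =\frac{ps+\rho+1}{2p}-b-\psi(w).
\]
Multiplying by $pU$ proves \eqref{cutgoal}.
\end{proof}

Let $Z=(W-U)/\eta(k)=(1-t^{\rho+1})/\delta$. Combine \eqref{gain}, \eqref{chord} and
Lemma \ref{lem:cut}, and divide by $\eta(k)$. The result is
\[
 (pZ+\Gamma)\,\psi(w)\le Z\bigl(M_x(\rho)-bpQ_x(\rho)\bigr).
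\]
We have $p\delta<1$ by \eqref{range}, and $\rho\ge2$ because $\rho$ is an integer exceeding $p$.
So the following proposition gives a contradiction.

\section{A scalar inequality}\label{sec:scalar}

\begin{proposition}\label{prop:scalar}
Let $p>1$, $0<t<1$, $p\delta<1$, $w>1$ and $\rho=pw\ge2$. With the notation above,
\[
 \mathcal D:=(pZ+\Gamma)\,\psi(w)-Z\bigl(M_x(\rho)-bpQ_x(\rho)\bigr)>0 .
\]
\end{proposition}

We first bound the number $b$ defined in \eqref{b}.

\begin{lemma}\label{lem:b}
We have $b>\dfrac12-\dfrac1{(y-1)y^w}$ and $b\ge\dfrac\delta{1+t^2}$.
\end{lemma}

\begin{proof}
Recall that $1/\Lambda$ is the average of $K$ on $[\sigma,w\sigma]=[p\tau,\rho\tau]$. This is at
most its average on $[\tau,2\tau]$, which is $M_x(1)=1/(x+1)$. So
$b\ge(x-1)/(x+t^p)\ge\delta/(1+t^2)$.

Let $u=(w+1)\sigma$. Since $K$ is convex, $1/\Lambda$ is also at most the average of $K$ on the
concentric interval $[0,u]$. This gives
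\[
 \Lambda\ge u+\frac{u^2}{e^u-1-u}\ge\frac95+\frac u2 .
\]
For the last step, drop the negative terms of degree at least $5$ in the Taylor series to get
\[
 \Bigl(\frac95-\frac u2\Bigr)(e^u-1-u)\le u^2\Bigl(\frac9{10}+\frac u{20}-\frac{u^2}{120}\Bigr)<u^2 .
\]
Put $q=4-\Lambda<2$. Since $(y-1)y^w=\kappa e^u$, the first claim reads
\[
 \frac{\kappa(q-\kappa)e^u}{2(\Lambda-\kappa)}<1 .
\]
This is clear if $q\le0$. Otherwise the left side is at most
$q^2e^{22/5-2q}/(8(3-q))$. The logarithmic derivative of this bound is
$(2q-3)(q-2)/(q(3-q))$. So its maximum on $(0,2)$ is attained at $q=3/2$, and equals
$\frac3{16}e^{7/5}<1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scalar}]
By log-concavity of $\beta$,
\[
 (x-1)M_x(\rho)=1-\frac{\beta(\rho\tau+\tau)}{\beta(\tau)}
 \le1-\frac{\beta(\rho\tau+\sigma)}{\beta(\sigma)}=(y-1)M_y(w),
\]
that is, $M_x(\rho)\le EM_y(w)$. Directly from the definitions,
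\[
 ZQ_x(\rho)=Q_y(w)\Bigl(Z+\frac{x^{p-1}-1}\delta\Bigr),\qquad Q_y(w)\ge\kappa M_y(w).
\]
Put
\[
 \phi=p+\Gamma\delta,\qquad \Delta=E-\phi,\qquad
 \Theta=\kappa(px^{p-1}-\phi)=p\delta E-\kappa\phi .
\]
Here $\Theta>0$, because $p(x^{p-1}-1)>p(p-1)\delta\ge\Gamma\delta$. Substituting, we find
\begin{equation}\label{D}
 \frac{\delta\,\mathcal D}{M_y(w)}\ge b\,\Theta+t^{\rho+1}(E-p)-\Delta .
\end{equation}
Since $E>p$, we are done if $b\Theta\ge\Delta$. In particular we may assume $\Delta>0$. We are
also done if
\begin{equation}\label{pair}
 \Theta\ge2\Delta\qquad\text{and}\qquad p\delta(E-p)\ge2\Delta .
\end{equation}
Indeed, $p\delta/t=p(x-1)\le y-1$, so the right side of \eqref{D} is then at least
$\Delta\bigl(2b+\frac2{(y-1)y^w}-1\bigr)$. This is positive by Lemma \ref{lem:b}.

With $(a)_i=a(a+1)\cdots(a+i-1)$, the binomial series gives
\[
 E-p=\binom p2\delta X,\qquad p\delta-\kappa=\binom p2\delta^2Y,
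\]
where
\[
 X=\sum_{i\ge0}\frac{(p+1)_i}{(3)_i}\delta^i,\qquad Y=\sum_{i\ge0}\frac{(2-p)_i}{(3)_i}\delta^i .
\]

\smallskip\noindent\emph{Case 1: $p\ge2$.}
Here $\Delta=\binom p2\delta(X-1)$. Consecutive coefficients of $X$ have ratio
$(p+i)/(2+i)\le p/2$, so $2(X-1)\le p\delta X$. This is the second inequality in \eqref{pair}.
Also
\[
 \kappa=p\int_0^\delta(1-u)^{p-1}du\le p\int_0^\delta\Bigl(1+\frac{(p-1)u}2\Bigr)^{-2}du
 =\frac{p^2\delta}\phi .
\]
So $\Theta\ge p\delta(E-p)$, and the first inequality follows.

\smallskip
From now on $p=1+\eps$ with $0<\eps<1$. Then $\phi=p+\eps\delta$ and
$\Delta=\binom p2\delta D$, where $D=X-2/p>0$. Put $\xi=p\delta<1$. Since
$\Theta=\xi\Delta+(\xi-\kappa)\phi$, for any $c>0$ we have
\begin{equation}\label{equiv}
 \Theta\ge c\Delta\iff(c-\xi)D\le\delta Y\phi .
\end{equation}
The second inequality in \eqref{pair} is equivalent to $(2-\xi)D\le2\delta$.

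The series $X$ is convex in $p$. It equals $1/t$ at $p=2$, and it equals
\[
 X_1=\sum_{i\ge0}\frac{2\delta^i}{i+2}=\frac{2(\tau-\delta)}{\delta^2}
\]
at $p=1$. Using $2/p-\eps=(1-\eps)(1+1/p)$, we get
\begin{equation}\label{Dbound}
 D\le\frac{\eps\delta}t+(1-\eps)\Bigl(X_1-1-\frac1p\Bigr).
\end{equation}

\smallskip\noindent\emph{Case 2: $p<2$ and $\delta\le2/3$.}
The quotient $(X_1-1)/\delta$ increases with $\delta$, and $X_1=\frac92\log3-3<2$ at
$\delta=2/3$. So $X_1-1-1/p\le\delta(\frac32-\frac1\xi)$. We also have
$2-\xi=2t+(1-\eps)\delta$ and $\eps\delta/t=(\xi-\delta)/(1-\delta)\le\xi$. Hence \eqref{Dbound}
gives
\[
 \frac{(2-\xi)D}\delta\le2\eps+(1-\eps)\Omega,\qquad
 \Omega=\xi+(2-\xi)\Bigl(\frac32-\frac1\xi\Bigr)=4-\frac\xi2-\frac2\xi\le2 .
\]
This proves the second inequality in \eqref{pair}. Next, $Y\ge1+(1-\eps)\delta/3$ and
$\eps\delta\ge\xi-\frac23$, so
\[
 Y\phi\ge p+\eps\delta+(1-\eps)\frac\xi3\ge2\eps+(1-\eps)\frac{1+4\xi}3 .
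\]
Finally,
\[
 \frac{1+4\xi}3-\Omega=\frac{11\xi}6+\frac2\xi-\frac{11}3\ge2\sqrt{\frac{11}3}-\frac{11}3>0 .
\]
By \eqref{equiv} with $c=2$, the first inequality in \eqref{pair} holds as well.

\smallskip\noindent\emph{Case 3: $p<2$ and $\delta>2/3$.}
Since $1/p>\delta$,
\[
 X_1-1-\frac1p-\frac\delta{3t}\le-\frac{2\delta}3+\frac{\delta^2}6+\frac{\delta^3}{15}\le0 .
\]
So \eqref{Dbound} gives $D\le\delta(1+2\eps)/(3t)$. By Lemma \ref{lem:b},
\[
 0<\frac1b-\xi\le\frac{1+t^2}\delta-\delta-\eps\delta=\frac{2t}\delta-\eps\delta .
\]
Using $\delta^2/t\ge4/3$ and $Y\ge1$, we obtain
\[
 \Bigl(\frac1b-\xi\Bigr)D\le\frac{1+2\eps}3\Bigl(2-\frac{4\eps}3\Bigr)
 \le\frac23\Bigl(1+\frac{5\eps}3\Bigr)\le\delta Y\phi .
\]
By \eqref{equiv} with $c=1/b$, we have $b\Theta\ge\Delta$.
\end{proof}

Both $k=0$ and $k\ge1$ are therefore impossible. This proves Proposition \ref{prop:flat}, and
with it Theorem \ref{thm:main}.

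\end{document}
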